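\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\Ran}{Ran}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lem}[thm]{LEMMA}
\newtheorem{cor}[thm]{COROLLARY}
\newtheorem{defn}[thm]{DEFINITION}
\newtheorem{remark}[thm]{REMARK}
\newtheorem{hyp}{Assumption}

\title[Backstepping for skew-adjoint systems]{A necessary and sufficient condition for Fredholm backstepping of skew-adjoint systems and application to the linearized water waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

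\begin{abstract}
Fredholm backstepping is known to apply to skew-adjoint operators of order $\alpha>1$, under a strong gap condition and power bounds on the control operator. We remove all these hypotheses. For any skew-adjoint operator and any scalar control operator, a backstepping transformation exists for every decay rate if and only if some feedback stabilizes the system exponentially, and this happens if and only if a weighted Hilbert matrix built on the spectrum is bounded. We deduce the exact range of orders and of Sobolev spaces in which the method works, and we determine the norm of the transformation up to a factor linear in the decay rate. The equivalence extends to $m$ coupled controls when the eigenvalues have multiplicity $m$, and we show that it fails for two general controls. We apply the results to the linearized water waves and to the Schr\"odinger equation with a point control.
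\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Fredholm backstepping method of Coron and L\"u \cite{CL} stabilizes a system
\begin{equation}\label{sys}
\partial_t x=Ax+Bu
\end{equation}
by looking for a feedback $u=Kx$ and an isomorphism $T$ that sends the closed loop to $\partial_t y=(A-\lambda)y$, where $\lambda>0$ is as large as one wishes. Formally, the pair $(T,K)$ has to solve
\begin{equation}\label{formal}
T(A+BK)=(A-\lambda)T,\qquad TB=B.
\end{equation}
Gagnon, Hayat, Xiang and Zhang \cite{GHXZ} solved \eqref{formal} for skew-adjoint operators with simple eigenvalues $\lambda_n$ such that
\begin{equation}\label{oldhyp}
1+|\lambda_n|\sim n^\alpha,\qquad |\lambda_n-\lambda_p|\gtrsim n^{\alpha-1}|n-p|,\qquad \alpha>1,
\end{equation}
when the coefficients $b_n$ of $B$ satisfy $|b_n|\sim1$. Their transformation acts on the spaces $\Hs^r$, $|r|<\alpha-1/2$, of the scale associated with $A$. Later works have relaxed the condition on $b_n$ \cite{HL} and made $T$ explicit \cite{GHMXZ}, still under \eqref{oldhyp}. In this paper we determine exactly when the pair $(T,K)$ exists.

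\subsection{The commutator method}
At first order in $\lambda$, with $T=I-\lambda Y+\dots$, the first equation in \eqref{formal} reads
\[
AY-YA=-I \quad\text{modulo the range of }B.
\]
We make two observations. First, \emph{any} exponentially stable closed loop $S(t)$ provides a bounded solution of this equation, namely $Y=\int_0^\infty S(t)e^{-tA}dt$. Second, with one control the equation determines the off-diagonal part of $Y$, and the transformations $T_\lambda$ form a group whose generator is $-Y$ up to a diagonal operator. A bound on $Y$ therefore gives a bound on $T_\lambda$ and on its inverse for every $\lambda$. No compactness is involved.

\subsection{Statement of the main results}
We start with the case of one control. The definitions and the full statements are in Section \ref{sec:main}.

\begin{thm}\label{thm:intro}
Let $A$ be skew-adjoint and let $B\in D(A)'$, $B\neq0$. The following are equivalent.
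\begin{enumerate}
\item Some feedback makes \eqref{sys} exponentially stable.
\item For every $\lambda>0$ there is a backstepping pair $(T,K)$.
\item $A$ has an orthonormal basis of eigenvectors with simple eigenvalues $\lambda_n$, the coefficients $b_n$ of $B$ in this basis do not vanish, and the matrix
\[
\Big(\frac{b_p}{b_n}\,\frac{1}{\lambda_n-\lambda_p}\Big)_{p\neq n}
\]
(with zero diagonal) is bounded on $\ell^2$.
\end{enumerate}
\end{thm}

Suppose in particular that $1+|\lambda_n|\sim n^\alpha$ and $|b_n|\sim1$. Then backstepping is possible in $\Hs^r$ if and only if
\[
\inf_{p\neq n}|\lambda_n-\lambda_p|>0\quad\text{and}\quad |r|<\alpha-\tfrac12 ,
\]
and in all other cases no feedback is exponentially stabilizing. The order $\alpha=1$ is thus allowed, the orders $\alpha<1$ are impossible, and the gap condition in \eqref{oldhyp} is replaced by a uniform gap.

\subsection{Related works on the Fredholm backstepping}
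In finite dimension, \eqref{formal} goes back to Brunovsk\'y \cite{Br} and Coron \cite{Co}. The condition $TB=B$ was first stated for a PDE in \cite{CGM}. The most general results we know of are the following.

Hayat and Loko \cite{HL} assume \eqref{oldhyp} and $1\lesssim|b_n|\lesssim n^\gamma$ with $\gamma<(\alpha-1)/2$, and they reach $|r|<\alpha-1/2-\gamma$. They point out that neither admissibility nor exact controllability is needed. With their normalization, Theorem \ref{thm:scale} below gives $\gamma\le\alpha-1$ and $1/2-\alpha<r<\alpha-1/2-\gamma$, and these bounds are optimal.

Gagnon, Hayat, Marx, Xiang and Zhang \cite{GHMXZ} assume \eqref{oldhyp} and $|b_n|\sim1$. They obtain product formulas by inverting a Cauchy matrix, and prove $\|T\|+\|T^{-1}\|\le Ce^{c\lambda^{1/\alpha}}$. The products in \eqref{cn} below are theirs, apart from a phase factor. Similar products appear in pole placement \cite{Re}. Both \cite{HL} and \cite{GHMXZ} also cover operators that are not skew-adjoint, which we do not consider. According to \cite{MK}, a work of Gagnon and Zhang relates spectral assignability, backstepping and Gramian feedbacks under a two-sided bound on the coefficients of $B$. We know that work only through \cite{MK}.

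First-order systems have been treated individually, see \cite{Zh,CHXZ}. For admissible and exactly controllable systems, the Gramian method of Urquiza \cite{Ur} gives a closed loop similar to $A-\lambda$, without the condition $TB=B$. That compact feedbacks cannot stabilize a unitary group exponentially in infinite dimension is classical \cite{Gi}; our obstructions apply to unbounded feedbacks as well.

We borrow three standard tools: the integral solution of the Sylvester equation (see \cite{Vu}), Hilbert's inequality in the form of \cite{MV}, and division by Blaschke products. The generator found in Section \ref{sec:pair} is a form of the Lagrange differentiation matrix studied by Calogero \cite{Ca}.

\subsection{Outline of the paper}
Section \ref{sec:main} contains the statements and Section \ref{sec:strategy} the plan of the proofs, which occupy Sections \ref{sec:comm}--\ref{sec:scale}. Section \ref{sec:appli} gives the applications. The counterexample is in Appendix \ref{app}.

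\subsection{Notations and spaces}
Throughout, $H$ is a separable complex Hilbert space and $A$ is a skew-adjoint operator on $H$. We set $H_{-1}=D(A)'$ and extend $A$ to a bounded operator from $H$ to $H_{-1}$. The control operator $B\in\LL(\C^m;H_{-1})$ is injective. Its range is closed, being finite-dimensional. We write $x\equiv y$ when $x-y\in\Ran B$. For $z\notin i\R$ we set
\[
q(z)=(z-A)^{-1}B\in\LL(\C^m;H).
\]
We also set
\[
\D=\{(x,u)\in H\times\C^m:\ Ax+Bu\in H\},
\]
and denote by $Z$ the projection of $\D$ on $H$. For any fixed $z\notin i\R$, the space $\D$ is spanned by $D(A)\times\{0\}$ and the pairs $(q(z)v,v)$, $v\in\C^m$.

When $A$ has an orthonormal basis of eigenvectors, $\lambda_1,\lambda_2,\dots$ are its \emph{distinct} eigenvalues, $E_n$ the eigenspaces, $P_n$ the spectral projections (extended to $H_{-1}$), and $B_n=P_nB:\C^m\to E_n$. A block matrix is called bounded if it equals $(P_pNP_n)_{p,n}$ for some $N\in\LL(H)$. For $r\in\R$, $\Hs^r$ is the space of series $\sum x_n$, $x_n\in E_n$, with $\sum n^{2r}\|x_n\|^2<\infty$. The symbols $\lesssim$ and $\sim$ denote one-sided and two-sided bounds up to positive constants.

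\section{Main results}\label{sec:main}

We use a very weak notion of feedback, with no admissibility requirement.

\begin{defn}
A \emph{closed loop} is the generator $G$ of a $C^0$-semigroup on $H$ such that $Gx\equiv Ax$ for all $x\in D(G)$. The system $(A,B)$ is \emph{exponentially stabilizable} if some closed loop generates an exponentially stable semigroup.
\end{defn}

\begin{defn}\label{def:pair}
A \emph{backstepping pair} for $\lambda$ consists of an isomorphism $T$ of $H$ and a linear map $K:Z\to\C^m$ such that $(x,u)\mapsto(Tx,u-Kx)$ is a bijection of $\D$ onto itself and
\begin{equation}\label{pair}
T(Ax+Bu)=(A-\lambda)Tx+B(u-Kx),\qquad (x,u)\in\D.
\end{equation}
\end{defn}

This is \eqref{formal}, written so that $T$ need not act on $\Ran B$. Taking $x=0$ gives $TBu=Bu$ whenever $Bu\in H$. Taking $u=0$ gives
\begin{equation}\label{opeq}
TA+BK=(A-\lambda)T\quad\text{on }D(A),
\end{equation}
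so that $K$ is continuous on $D(A)$. Moreover, the bijectivity shows that $\{x\in Z:(x,Kx)\in\D\}=T^{-1}D(A)$, and on this domain $A+BK=T^{-1}(A-\lambda)T$. Hence $A+BK$ is a closed loop and
\begin{equation}\label{decay}
\|e^{t(A+BK)}\|\le\|T\|\,\|T^{-1}\|\,e^{-\lambda t},\qquad t\ge0.
\end{equation}

Our first result holds for any number of controls.

\begin{thm}\label{thm:stab}
The following are equivalent.
\begin{enumerate}
\item[(i)] $(A,B)$ is exponentially stabilizable.
\item[(ii)] $A$ has an orthonormal basis of eigenvectors, and there are linear maps $F_n:E_n\to\C^m$ with $B_nF_n=I$ such that the block matrix
\begin{equation}\label{Gamma}
\Gamma_{pn}=\frac{B_pF_n}{\lambda_n-\lambda_p}\quad(p\ne n),\qquad\Gamma_{nn}=0,
\end{equation}
is bounded.
\item[(iii)] For every small enough $\lambda>0$, there is a closed loop similar to $A-\lambda$.
\end{enumerate}
\end{thm}

For backstepping we need the following assumption, which is void when $m=1$.

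\begin{hyp}\label{M}
Every eigenvalue of $A$ has multiplicity at least $m$.
\end{hyp}

Under Assumption \ref{M}, condition (ii) forces each $B_n$ to be bijective and $F_n=B_n^{-1}$. The operator $\Gamma$ is then determined by $(A,B)$, and we set $h=\|\Gamma\|$. We put $\theta_N=0$ if $\sum(1+|\lambda_n|)^{-1}<\infty$, and $\theta_N=\sum_{n\le N}\Im\,(1-\lambda_n)^{-1}$ otherwise. The main result is the following.

\begin{thm}\label{thm:main}
Under Assumption \ref{M}, conditions {\rm(i)--(iii)} are also equivalent to each of:
\begin{enumerate}
\item[(iv)] there is a backstepping pair for some $\lambda>0$;
\item[(v)] there is a backstepping pair for every $\lambda>0$.
\end{enumerate}
When they hold, $|\lambda_n-\lambda_p|\ge1/h$ for $p\ne n$, and a pair is given for every real $\lambda\neq0$ by
\begin{gather}
T_\lambda B_nv=c_n\,q(\lambda_n+\lambda)v,\qquad K_\lambda B_nv=-c_nv,\qquad v\in\C^m,\label{TK}\\
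c_n=\lambda\lim_{N\to\infty}e^{-i\lambda\theta_N}\prod_{p\le N,\ p\ne n}\Big(1+\frac{\lambda}{\lambda_n-\lambda_p}\Big).\label{cn}
\end{gather}
With $T_0=I$, one has $T_\lambda T_{\lambda'}=T_{\lambda+\lambda'}$ and $\|T_\lambda\|\le e^{|\lambda|h}$.
\end{thm}

Theorem \ref{thm:intro} is the case $m=1$. The next result concerns the constant in \eqref{decay}. Set
\[
J(\lambda)=\sup_n\prod_{p\ne n}\Big(1+\frac{\lambda^2}{|\lambda_n-\lambda_p|^2}\Big)^{1/2}.
\]

\begin{thm}\label{thm:cost}
Suppose that Assumption \ref{M} and {\rm(i)} hold, and let $\lambda>0$. Then
\[
J(\lambda)\le\|T_\lambda^{\pm1}\|\le(1+2\lambda h)J(\lambda).
\]
Moreover, any closed loop $G$ with $\|e^{tG}\|\le Me^{-\lambda t}$ for all $t\geq0$ satisfies $M\ge J(\lambda)/4$.
\end{thm}

Thus the constant in \eqref{decay} is at most $16(1+2\lambda h)^2$ times the square of the best constant over all feedbacks. Under \eqref{oldhyp}, $\log J(\lambda)\le\sum_{k\ge1}\log(1+C\lambda^2k^{-2\alpha})\lesssim\lambda^{1/\alpha}$, which gives back the estimate of \cite{GHMXZ} for skew-adjoint operators.

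We now turn to the setting of \cite{GHXZ}, with $\Hs^r$ as the state space and $B$ given by its blocks $B_n$.

\begin{thm}\label{thm:scale}
Assume that $A$ has an orthonormal basis of eigenvectors, that $1+|\lambda_n|\sim n^\alpha$ with $\alpha>0$, and that the $B_n$ are bijective with $\|B_n\|\lesssim1$.
\begin{enumerate}
\item[(a)] Let $\gamma\ge0$. If $\|B_n^{-1}\|\lesssim n^\gamma$ and $\inf_{p\ne n}|\lambda_n-\lambda_p|\gtrsim n^\gamma$, then for every $\lambda>0$ the formulas \eqref{TK} define a backstepping pair in $\Hs^r$ for all
\[
r\in(1/2-\alpha+\gamma,\ \alpha-1/2).
\]
\item[(b)] If $\|B_n^{-1}\|\lesssim1$, the system is exponentially stabilizable in $\Hs^r$ if and only if the eigenvalues are uniformly separated and $|r|<\alpha-1/2$.
\end{enumerate}
\end{thm}

\begin{remark}
Multiplying $B_n$ by $n^{-\beta}$ translates these intervals by $\beta$. By (b), the examples $b_n=1$ and $b_n=n^{-\gamma}$ show that neither end of the interval in (a) can be improved. For $\lambda_n=in^\alpha$, part (a) allows every $\gamma\le\alpha-1$. If $\gamma>\alpha-1$ and $b_n$ alternates between $1$ and $n^{-\gamma}$, the entries $\Gamma_{n+1,n}$ are unbounded, so no $\Hs^r$ is suitable.

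When $\alpha>1$ and $\gamma=0$ we may take $r=-\alpha/2$. Then $\Ran B\subset\Hs^{-\alpha/2}$, so $K\in\LL(\Hs^{\alpha/2};\C^m)$ and \eqref{formal} holds literally, as in \cite{GHXZ}.
\end{remark}

\begin{remark}
In \cite{GHXZ}, multiple eigenvalues are handled by assuming that $(A,B)$ is a finite orthogonal sum of systems with one control each. The equivalence of (i), (iv) and (v) holds for such sums too. Indeed, compressing a solution of \eqref{comm} below to a summand gives a solution for that summand, and a direct sum of backstepping pairs is a backstepping pair.
\end{remark}

It is natural to expect the equivalence of (i) and (v) for arbitrary controls. This is false, even with the minimal number of controls.

\begin{thm}\label{thm:counter}
Let $\alpha>1$ and let $\psi,\varphi_1,\varphi_2,\dots$ be an orthonormal basis of $H$. Set $A\psi=i\psi$, $A\varphi_n=in^\alpha\varphi_n$, and $Bu=u_1a+u_2b$ with
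\[
a=\sum_{n\ge1}\varphi_n,\qquad b=\psi+\sum_{n\ge2}e^{-n^\alpha}\varphi_n.
\]
Then $(A,B)$ is exponentially stabilizable with any decay rate, and no single control stabilizes $A$. But for no $\lambda>0$ is there an isomorphism $T$ of $H$ with $Tb=b$ and a linear map $K$ satisfying \eqref{opeq}. In particular there is no backstepping pair.
\end{thm}

\section{Strategy and outline}\label{sec:strategy}

The proofs are organized around the \emph{commutator equation} for $Y\in\LL(H)$:
\begin{equation}\label{comm}
AYx-YAx\equiv-x,\qquad x\in D(A).
\end{equation}
The steps are as follows.
\begin{enumerate}
\item A stable closed loop yields a solution of \eqref{comm}, and \eqref{comm} is solvable if and only if (ii) holds.
\item A solution of \eqref{comm} yields (iii). This proves Theorem \ref{thm:stab}.
\item Under Assumption \ref{M}, the operators $T_\lambda$ are limits of finite-dimensional groups with uniform bounds.
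\item They satisfy \eqref{pair}. This proves Theorem \ref{thm:main}.
\item The norm of $T_\lambda$, and the cost of any other feedback, are compared with $J(\lambda)$.
\item The operator $\Gamma$ is estimated on $\Hs^r$ by a dyadic decomposition.
\end{enumerate}

\section{The commutator method}\label{sec:comm}

\subsection{A basic identity}

\begin{lem}\label{lem:sylv}
Let $G$ generate an exponentially stable semigroup $S(t)$ and let $N\in\LL(H)$. Define $Wx=\int_0^\infty S(t)Ne^{-tA}x\,dt$. Then $\|W\|\le\|N\|\int_0^\infty\|S(t)\|dt$, and for $x\in D(A)$ one has $Wx\in D(G)$ and $GWx=WAx-Nx$.
\end{lem}

\begin{proof}
The bound holds because $e^{-tA}$ is unitary. A change of variable gives
\[
S(s)Wx=We^{sA}x-\int_0^sS(t)Ne^{(s-t)A}x\,dt,\qquad s\geq 0.
\]
For $x\in D(A)$, the right-hand side has derivative $WAx-Nx$ at $s=0$.
\end{proof}

\subsection{Step (1): from a feedback to the Hilbert matrix}
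Assume (i), and let $G$ be a stable closed loop. Let $Y$ be given by Lemma \ref{lem:sylv} with $N=I$. For $x\in D(A)$ we have $AYx\equiv GYx=YAx-x$. So $Y$ solves \eqref{comm}.

\begin{lem}\label{lem:count}
Let $Y$ solve \eqref{comm}. The spectral subspace of $A$ associated with an interval of $i\R$ of length $\ell$, where $\ell\|Y\|<1$, has dimension at most $m$.
\end{lem}

\begin{proof}
Let $P$ be the spectral projection, $E\subset D(A)$ its range and $\zeta$ the midpoint of the interval. Set $A_E=(A-\zeta)|_E$ and $Y_E=PY|_E$, so that $\|A_E\|\le\ell/2$. The operator $I+A_EY_E-Y_EA_E$ is invertible on $E$, since the commutator has norm at most $\ell\|Y\|<1$. Applying $P$ to \eqref{comm} shows that its range lies in $\Ran PB$.
\end{proof}

\begin{lem}\label{lem:equiv}
Equation \eqref{comm} has a bounded solution if and only if {\rm(ii)} holds.
\end{lem}

\begin{proof}
Let $Y$ be a solution. By Lemma \ref{lem:count}, $A$ has compact resolvent, hence an orthonormal basis of eigenvectors. By \eqref{comm} and the injectivity of $B$, there is a linear map $F_n:E_n\to\C^m$ such that
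\begin{equation}\label{Fn}
(A-\lambda_n)Yx+x=BF_nx,\qquad x\in E_n.
\end{equation}
Applying $P_n$ gives $B_nF_n=I$. Applying $P_p$ with $p\ne n$ gives $P_pYP_n=-\Gamma_{pn}$. Hence $\Gamma=\sum_nP_nYP_n-Y$ is bounded, with $\|\Gamma\|\le2\|Y\|$.

Conversely, assume (ii) and set $Y=-\Gamma$. Then \eqref{Fn} holds, as one checks by applying each $P_p$. So \eqref{comm} holds on the span of the $E_n$, which is dense in $D(A)$. The map $x\mapsto AYx-YAx+x$ is continuous from $D(A)$ to $H_{-1}$ and $\Ran B$ is closed, so \eqref{comm} holds on $D(A)$.
\end{proof}

\subsection{Step (2): shifting the spectrum by a small amount}
Let $Y$ solve \eqref{comm}. Choose $\nu>0$ with $\nu\|Y\|\le1/4$, and let $0<\lambda\le\nu/10$. For $N\in\LL(H)$, let $W(N)$ be the operator of Lemma \ref{lem:sylv} for $G=A-\nu$. Then $W=W(N)$ preserves $D(A)$, and
\[
\|W\|\le\|N\|/\nu,\qquad AW-WA=\nu W-N\quad\text{on }D(A).
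\]
Set $Q=I+(I+\nu Y)W$. For $x\in D(A)$, equation \eqref{comm} applied to $Wx$ gives
\[
AYWx-YWAx\equiv Y(\nu W-N)x-Wx.
\]
Therefore
\[
AQx-Q(A-\lambda)x\equiv\big(\lambda I-N+\Psi(N)\big)x,
\]
where
\[
\Psi(N)=\nu Y\big(\nu W(N)-N\big)+\lambda(I+\nu Y)W(N).
\]
The linear map $\Psi$ on $\LL(H)$ has norm at most $\frac12+\frac{5\lambda}{4\nu}\le\frac58$. So there is $N$ with $N=\lambda I+\Psi(N)$ and $\|N\|\le8\lambda/3$. For this choice,
\[
\|Q-I\|\le\frac54\cdot\frac{8\lambda}{3\nu}\le\frac13,\qquad AQx\equiv Q(A-\lambda)x\quad\text{for }x\in D(A).
\]
Hence $Q$ is invertible, and $Q(A-\lambda)Q^{-1}$, with domain $QD(A)$, is a closed loop. This is (iii). Since (iii) implies (i), Theorem \ref{thm:stab} is proved. \qed

\section{Construction of the isomorphism-feedback pair}\label{sec:pair}

We prove Theorem \ref{thm:main}. Clearly (v) implies (iv), and (iv) implies (i) by \eqref{decay}. We assume (ii) and Assumption \ref{M}, and construct the pair.

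\subsection{Step (3): a group of isomorphisms}
For $p\ne n$ we have $\Gamma_{pn}\Gamma_{np}=|\lambda_n-\lambda_p|^{-2}I$ on $E_p$. Thus $|\lambda_n-\lambda_p|\ge1/h$, and in particular $\sum(1+|\lambda_n|)^{-2}<\infty$. For real $\lambda$, define
\[
\Theta^N_\lambda(z)=e^{-i\lambda\theta_N}\prod_{n\le N}\Big(1+\frac{\lambda}{z-\lambda_n}\Big).
\]
Locally uniformly in $z$, and for large $|\lambda_n|$,
\[
(z-\lambda_n)^{-1}-i\Im\,(1-\lambda_n)^{-1}=O(|\lambda_n|^{-2}).
\]
So in both cases of the definition of $\theta_N$, the functions $\Theta_\lambda^N$ converge to a meromorphic function $\Theta_\lambda$. The residue $c_n^N$ of $\Theta^N_\lambda$ at $\lambda_n$ converges to the number $c_n$ of \eqref{cn}.

Let $\Pi_N=P_1+\dots+P_N$, $H_N=\Ran\Pi_N$ and $q_N=\Pi_Nq$. Define $T^N_\lambda$ on $H_N$ by $T^N_0=I$ and, for $\lambda\neq0$,
\begin{equation}\label{TN}
T_\lambda^NB_nv=c_n^N\,q_N(\lambda_n+\lambda)v=\frac{c^N_n}{\lambda}\Big(B_nv+\lambda\sum_{p\le N,\ p\ne n}\frac{B_pv}{\lambda_n-\lambda_p+\lambda}\Big).
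\end{equation}
The last expression shows that $T_\lambda^N$ is a smooth function of $\lambda\in\R$. We claim that
\begin{equation}\label{shiftN}
T^N_\lambda q_N(z)=\Theta^N_\lambda(z)\,q_N(z+\lambda).
\end{equation}
Let $\lambda\ne0$. Both sides are rational in $z$ and vanish at infinity. On the right, the poles $\lambda_p-\lambda$ of $q_N(z+\lambda)$ are cancelled by the zeros of $\Theta_\lambda^N$. The remaining poles on both sides are the $\lambda_n$, $n\le N$; they are simple, with the same residue $c^N_nq_N(\lambda_n+\lambda)$. This proves the claim.

The vectors $q_N(z)v$ span $H_N$, and $\Theta^N_{\lambda'}(z)\Theta^N_\lambda(z+\lambda')=\Theta^N_{\lambda+\lambda'}(z)$. So \eqref{shiftN} gives $T^N_\lambda T^N_{\lambda'}=T^N_{\lambda+\lambda'}$. Differentiating \eqref{TN} at $\lambda=0$, we obtain
\[
T^N_\lambda=\exp\big(\lambda(D_N+\Pi_N\Gamma\Pi_N)\big),
\]
where $D_N$ acts on $E_n$ as the scalar $-i\theta_N+\sum_{p\le N,\,p\ne n}(\lambda_n-\lambda_p)^{-1}$. These scalars need not be bounded, but they are purely imaginary. Hence $D_N$ is skew-adjoint, and
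\[
\Big|\frac{d}{d\lambda}\|T^N_\lambda x\|^2\Big|=2\big|\Re\langle\Gamma T_\lambda^Nx,T^N_\lambda x\rangle\big|\le2h\|T^N_\lambda x\|^2,\qquad x\in H_N .
\]
It follows that $\|T_\lambda^N\|\le e^{|\lambda|h}$ for every $N$.

By \eqref{TN}, $T_\lambda^N\Pi_N$ converges on each $E_n$ to the operator given by \eqref{TK}. By the uniform bound, it converges strongly on $H$ to an operator $T_\lambda$ with $\|T_\lambda\|\le e^{|\lambda|h}$. Products of bounded strongly convergent sequences converge strongly, so $T_\lambda T_{\lambda'}=T_{\lambda+\lambda'}$. In particular $T_\lambda$ is an isomorphism with inverse $T_{-\lambda}$. Finally, \eqref{shiftN} passes to the limit:
\begin{equation}\label{shift}
T_\lambda q(z)=\Theta_\lambda(z)\,q(z+\lambda),\qquad z>|\lambda|.
\end{equation}

\subsection{Step (4): the operator equality and the condition $TB=B$}
Fix a real $\lambda\ne0$ and write $T=T_\lambda$. For $(x,u)\in\D$ set
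\[
\Delta(x,u)=T(Ax+Bu)-(A-\lambda)Tx\in H_{-1}.
\]
We first show that $\Delta(x,u)\in\Ran B$. By \eqref{TK},
\begin{equation}\label{Delta}
\Delta(B_nv,0)=c_n(\lambda_n+\lambda-A)q(\lambda_n+\lambda)v=c_nBv.
\end{equation}
The map $x\mapsto\Delta(x,0)$ is continuous from $D(A)$ to $H_{-1}$, so by density it takes its values in $\Ran B$. Next, $Aq(z)v+Bv=zq(z)v$, and \eqref{shift} gives
\[
\Delta(q(z)v,v)=\Theta_\lambda(z)(z+\lambda-A)q(z+\lambda)v=\Theta_\lambda(z)Bv.
\]
These elements span $\D$. Hence $\Delta(x,u)=Bw$ for a unique $w=w_\lambda(x,u)$, which is linear in $(x,u)$. Moreover
\begin{equation}\label{w}
ATx+Bw=T(Ax+Bu+\lambda x)\in H,
\end{equation}
so that $(Tx,w)\in\D$. Applying $T_{-\lambda}$ to \eqref{w} gives $w_{-\lambda}(Tx,w)=u$. The same holds with $\lambda$ and $-\lambda$ exchanged, so $(x,u)\mapsto(Tx,w)$ is a bijection of $\D$.

It remains to show that $u-w$ depends only on $x$. By linearity, this amounts to proving that $TBu=Bu$ whenever $Bu\in H$. Suppose that $Bu\in H$ with $u\ne0$, and choose $y\in E_1$ with $B_1^*y=u$. For $n\ne1$,
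\[
\frac{|u|^2}{|\lambda_n-\lambda_1|}=|\langle\Gamma_{1n}B_nu,y\rangle|\le\|P_nBu\|\,\|P_n\Gamma^*y\|.
\]
The right-hand side is summable. Hence $\sum(1+|\lambda_n|)^{-1}<\infty$ and $\theta_N=0$. By dominated convergence, $\Theta_\lambda(z)\to1$ as $z\to+\infty$. Since $Bu\in H$, we also have $zq(z)u\to Bu$ and $zq(z+\lambda)u\to Bu$ in $H$. Applying \eqref{shift} to $zu$ and letting $z\to+\infty$, we get $TBu=Bu$.

We may therefore define $K_\lambda x=u-w_\lambda(x,u)$ on $Z$. Then $(T_\lambda,K_\lambda)$ is a backstepping pair, and \eqref{Delta} gives $K_\lambda B_nv=-c_nv$. This ends the proof of Theorem \ref{thm:main}. \qed

\section{Cost of the closed-loop system}

\subsection*{Step (5): proof of Theorem \ref{thm:cost}}
Let $\lambda>0$. The operator
\[
C=\Gamma-\lambda\int_0^\infty e^{-\lambda t}e^{tA}\Gamma e^{-tA}\,dt
\]
has norm at most $2h$. Its diagonal blocks vanish, and for $p\neq n$,
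\[
C_{pn}=\Big(1-\frac{\lambda}{\lambda+\lambda_n-\lambda_p}\Big)\Gamma_{pn}=\frac{B_pB_n^{-1}}{\lambda_n-\lambda_p+\lambda}.
\]
So \eqref{TK} reads $T_\lambda=(I+\lambda C)\sum_n(c_n/\lambda)P_n$. Since $\sup_n|c_n/\lambda|=J(\lambda)$, we get $\|T_\lambda\|\le(1+2\lambda h)J(\lambda)$. Since $P_nT_\lambda P_n=(c_n/\lambda)P_n$, we get $\|T_\lambda\|\ge J(\lambda)$. The proof for $T_\lambda^{-1}=T_{-\lambda}$ is the same, with $t$ replaced by $-t$ in the two unitary factors of the integral.

Now let $G$ be a closed loop with $\|e^{tG}\|\le Me^{-\lambda t}$, so that $M\ge1$. Fix $n$ and a unit vector $x\in E_n$. On the half-plane $\Omega=\{\Re z>-\lambda/2\}$, the function $y(z)=(z-G)^{-1}x$ is holomorphic and bounded by $2M/\lambda$. It satisfies
\[
(z-A)y(z)=x+Bu(z)
\]
for some $u(z)\in\C^m$. Applying $P_p$ at $z=\lambda_p$, $p\neq n$, gives $u(\lambda_p)=0$. Applying $P_n$ gives
\[
g(z):=x-(z-\lambda_n)P_ny(z)=-B_nu(z).
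\]
Thus $f(z)=\langle g(z),x\rangle/(z-\lambda_n+\lambda)$ is holomorphic on $\Omega$, vanishes at every $\lambda_p$ with $p\ne n$, and satisfies $f(\lambda_n)=1/\lambda$. On $\Omega$ we have $|z-\lambda_n+\lambda|\ge\max(\lambda/2,|z-\lambda_n|)$, whence $|f|\le2(1+M)/\lambda\le4M/\lambda$.

The functions $(z-\lambda_p)/(z-\lambda_p+\lambda)$ are the Blaschke factors of $\Omega$. Dividing $f$ by finitely many of them, with $p\neq n$, does not increase its supremum. Evaluating at $\lambda_n$ gives $\prod_{p\ne n}|1+\lambda/(\lambda_n-\lambda_p)|\le4M$. Hence $J(\lambda)\le4M$. \qed

\section{The sharp range of spaces}\label{sec:scale}

\subsection*{Step (6): proof of Theorem \ref{thm:scale}}
The operator $A$ is skew-adjoint on $\Hs^r$, with the same eigenspaces, and the corresponding space $H_{-1}$ is $\Hs^{r-\alpha}$. If $r<\alpha-1/2$ then $\Ran B\subset\Hs^{r-\alpha}$, and Theorem \ref{thm:main} applies. The operator $\Gamma$ is bounded on $\Hs^r$ exactly when the block matrix
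\[
\Gamma^r_{pn}=\frac{p^rB_p\,n^{-r}B_n^{-1}}{\lambda_n-\lambda_p}\qquad(p\ne n)
\]
is bounded on $H$.

\emph{Proof of (a).} Let $I_k=\{n:2^k\le n<2^{k+1}\}$. The $2^k$ eigenvalues indexed by $I_k$ are $c2^{k\gamma}$-separated and lie in an interval of length $C2^{k\alpha}$. So $\gamma\le\alpha-1$. Choose $L$ such that
\[
|\lambda_n-\lambda_p|\gtrsim2^{\alpha\max(j,k)}\qquad\text{for }p\in I_j,\ n\in I_k,\ |j-k|>L.
\]
Let $a_{jk}$ be the norm of the part of $\Gamma^r$ with rows in $I_j$ and columns in $I_k$.

Suppose $|j-k|\le L$. We use Hilbert's inequality \cite{MV}: if the real numbers $\mu_n$ are $\delta$-separated, the matrix $\big((\mu_n-\mu_p)^{-1}\big)_{p\ne n}$ has norm at most $\pi/\delta$ on $\ell^2$. Applied on $I_j\cup I_k$ to each of the $m$ components, it gives
\[
a_{jk}\lesssim2^{jr}\cdot2^{-k\gamma}\cdot2^{k(\gamma-r)}\lesssim1 .
\]
Suppose $|j-k|>L$. The Hilbert--Schmidt bound gives
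\[
a_{jk}\lesssim2^{(j+k)/2}\,2^{jr}\,2^{k(\gamma-r)}\,2^{-\alpha\max(j,k)}
=2^{(1+\gamma-\alpha)\min(j,k)}\times
\begin{cases}2^{-(j-k)(\alpha-1/2-r)},&j>k,\\ 2^{-(k-j)(r+\alpha-1/2-\gamma)},&k>j.\end{cases}
\]
For $r$ in the stated interval we thus have $a_{jk}\lesssim2^{-\varepsilon|j-k|}$ for some $\varepsilon>0$. By Schur's test, $\Gamma^r$ is bounded, and Theorem \ref{thm:main} concludes. The formulas \eqref{TK} do not involve $r$.

\emph{Proof of (b).} The conditions are sufficient by (a) with $\gamma=0$. If $r\ge\alpha-1/2$, then $\Ran B\cap\Hs^{r-\alpha}=\{0\}$. The relation $Gx\equiv Ax$ then forces $Gx=Ax$, so the only closed loop is $A$, which is not stable. Let $r<\alpha-1/2$ and suppose that the system is exponentially stabilizable in $\Hs^r$. By Theorem \ref{thm:main}, the eigenvalues are uniformly separated and $\Gamma^r$ is bounded. For a unit vector $y\in E_1$ and $n\geq2$ we have $\|(\Gamma^r_{1n})^*y\|\gtrsim n^{-r-\alpha}$. This sequence must be square summable, so $r>1/2-\alpha$. \qed

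\section{Linearized water waves and point controls}\label{sec:appli}

\subsection{Water waves}
Let $H^r_0(\T)$ be the Sobolev space of functions of zero mean on the circle. The water waves system linearized at rest is \eqref{sys} with
\[
A=-i\big((g-\sigma\partial_x^2)|D_x|\tanh(d|D_x|)\big)^{1/2},
\]
where $g>0$ is the gravity, $d>0$ the depth and $\sigma\ge0$ the surface tension, see \cite{GHXZ}. Here $E_n$ is spanned by $\cos nx$ and $\sin nx$, and $\Hs^r=H^r_0(\T)$. For two actuators of zero mean, $B_n$ is the $2\times2$ matrix of their Fourier coefficients of order $n$. We do not require the actuators to be decoupled.

\begin{cor}
Let $\sigma>0$ and $m=2$, and suppose that $\|B_n\|\lesssim1$ and $\|B_n^{-1}\|\lesssim n^\gamma$ with $0\le\gamma\le1/2$. For every $\lambda>0$ there is a backstepping pair in $H_0^r(\T)$ for all $r\in(\gamma-1,1)$. If $\gamma=0$, no feedback is exponentially stabilizing for $|r|\ge1$.

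If $\sigma=0$, no finite number of controls stabilizes the system exponentially, in any $H^r_0(\T)$.
\end{cor}

\begin{proof}
If $\sigma>0$, the derivative of $\xi\mapsto((g+\sigma\xi^2)\xi\tanh(d\xi))^{1/2}$ is comparable to $\xi^{1/2}$ on $[1,\infty)$. So $|\lambda_n|\sim n^{3/2}$ and $\inf_{p\ne n}|\lambda_n-\lambda_p|\gtrsim n^{1/2}$, and Theorem \ref{thm:scale} applies. If $\sigma=0$, then $|\lambda_{n+1}-\lambda_n|\to0$. Intervals of any fixed length then contain arbitrarily many eigenvalues, and stabilizability would contradict Lemma \ref{lem:count}.
\end{proof}

\subsection{Point controls}
The endpoint $\gamma=\alpha-1$ occurs in a natural example. Let $\alpha\ge1$ and $x_0\in(0,\pi)$. With $-\partial_x^2$ the Dirichlet Laplacian on $(0,\pi)$, consider
\begin{equation}\label{point}
\partial_ty=-i(-\partial_x^2)^{\alpha/2}y+u(t)\,\delta_{x_0}.
\end{equation}

\begin{cor}
System \eqref{point} is exponentially stabilizable in $L^2(0,\pi)$ if and only if
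\[
\inf_{n\ge1}n^{\alpha-1}|\sin nx_0|>0 ,
\]
and it then has a backstepping pair for every $\lambda>0$. For the Schr\"odinger equation ($\alpha=2$), this holds if and only if $x_0/\pi$ is badly approximable.
\end{cor}

\begin{proof}
We have $\lambda_n=-in^\alpha$ and $b_n=\sqrt{2/\pi}\,\sin nx_0$. The condition is sufficient by Theorem \ref{thm:scale}(a) with $\gamma=\alpha-1$ and $r=0$. Conversely, if the system is stabilizable then $b_n\neq0$ and $|\Gamma_{n+1,n}|\le h$, whence
\[
\sin x_0\le|\sin(n+1)x_0|+|\sin nx_0|\le\big(1+h((n+1)^\alpha-n^\alpha)\big)|\sin nx_0| .
\]
Finally, $|\sin nx_0|$ is comparable to the distance from $nx_0/\pi$ to the integers.
\end{proof}

Since $\inf_n|b_n|=0$, system \eqref{point} is never exactly controllable in $L^2(0,\pi)$ with $L^2$ controls. There is no contradiction: as in \cite{HL}, the closed loop generates a $C^0$-semigroup, but the control need not be square integrable in time for rough initial data.

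\section{Conclusion}

For a skew-adjoint system with one control, backstepping succeeds at every rate as soon as any feedback is exponentially stabilizing, and the boundedness of $\Gamma$ decides when this happens. The same holds for $m$ coupled controls acting on eigenvalues of multiplicity $m$. For general controls, Theorem \ref{thm:stab} still characterizes exponential stabilizability, but Theorem \ref{thm:counter} shows that the condition $TB=B$ may be impossible to meet. One question is left open here. Without Assumption \ref{M} we obtain a closed loop similar to $A-\lambda$ only for small $\lambda$, and we do not know whether exponential stabilizability always gives one for every $\lambda$.

\appendix
\section{Proof of Theorem \ref{thm:counter}}\label{app}

\emph{Stabilizability.} The eigenvalue $i$ is double, so one control is not enough, by Theorem \ref{thm:stab}. Let $\lambda>0$. By Theorem \ref{thm:scale}(a), the restriction of $A$ to $\psi^\perp$, with control operator $a$, has a closed loop $G'$ similar to $A|_{\psi^\perp}-\lambda$. Add the bounded feedback $u_2=-\lambda\langle x,\psi\rangle$. On $\psi^\perp\oplus\C\psi$ we obtain a triangular closed loop, with diagonal blocks $G'$ and $i-\lambda$ and a bounded off-diagonal block. Its semigroup is $O((1+t)e^{-\lambda t})$.

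\emph{Nonexistence of the pair.} Suppose that $T$ is an isomorphism with $Tb=b$ and that
\begin{equation}\label{star}
(K_1x)\,a+(K_2x)\,b=(A-\lambda)Tx-TAx,\qquad x\in D(A).
\end{equation}
Then $K_1$ and $K_2$ are continuous on $D(A)$. Since $a\notin H$ and $b\in H$, equation \eqref{star} shows that $K_1x=0$ whenever both $x$ and $Tx$ are in $D(A)$.

Let $V\subset D(A)$ be the span of the vectors $A^jb$, $j\ge0$. We show by induction that $TA^jb\in V$ and $K_1A^jb=0$. We have $Tb=b\in V$. If $TA^jb\in V$, then $K_1A^jb=0$ by the previous observation, and \eqref{star} gives
\[
TA^{j+1}b=(A-\lambda)TA^jb-(K_2A^jb)\,b\in V .
\]

Since $|K_1\varphi_n|\lesssim n^\alpha$, the function
\[
f(t)=e^{it}K_1\psi+\sum_{n\ge2}e^{-n^\alpha}e^{in^\alpha t}K_1\varphi_n
\]
is holomorphic in the strip $|\Im t|<1$. Its derivatives at $0$ are $f^{(j)}(0)=K_1A^jb=0$, so $f=0$. The series converges absolutely on $\R$ and its frequencies are distinct. Hence $K_1\varphi_n=0$ for $n\ge2$.

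For $n\ge2$, equation \eqref{star} now gives
\[
T\varphi_n=-(K_2\varphi_n)(z_n-A)^{-1}b,\qquad z_n=in^\alpha+\lambda .
\]
From $(z_n-A)^{-1}b=z_n^{-1}\big(b+(z_n-A)^{-1}Ab\big)$ we get $\|(z_n-A)^{-1}b\|\lesssim n^{-\alpha}$. Moreover $n^{-\alpha}K_2\varphi_n\to0$, because $n^{-\alpha}\varphi_n$ tends weakly to $0$ in $D(A)$. So $\|T\varphi_n\|\to0$, which is impossible for an isomorphism. \qed

\end{document}
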